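\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\mathrm{CH}}

\title{Motion Planning of Legged Robots Is Undecidable,\\ but Only at One Leg Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a legged robot can walk from one
state to another. The robot has a rigid body and legs of bounded length. Its
feet must be placed in given regions, and its center of mass must stay above
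their convex hull. We prove that this problem is undecidable. This holds for
one fixed planar robot, with a triangular body and six legs of length $1$,
walking on disjoint polygonal regions with rational vertices and a fixed
number of edges. We also prove that fully stretched legs are the only
obstacle. For a rigid body in the plane or in space, with any number of legs of
any lengths, we compute in polynomial time a number $\rho^*$ such that the walk
is possible when the leg lengths are multiplied by $\rho>\rho^*$, and impossible
when they are multiplied by $\rho<\rho^*$. No bound on the number of steps is
assumed. The method also gives a polynomial-time decision procedure for
articulated robots with a bounded number of joints and feet that obey open
constraints and avoid singular configurations.
\end{abstract}

\section{Introduction}

The piano movers problem is decidable, and it can be solved in polynomial time
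when the number of degrees of freedom is fixed \cite{SS,Canny}. These results do
not cover a robot that walks, because its constraints change whenever it lifts
a foot or puts one down. Efficient exact algorithms are known for the
\emph{spider robot}, whose body is a point and whose legs all have the same
maximal length. Boissonnat, Devillers, Donati and Preparata \cite{BDDP} treated
point footholds, and Boissonnat, Devillers and Lazard \cite{BDL} computed the
free space for polygonal foothold regions in nearly quadratic time. The latter
paper ends by asking about two other models: a polygonal or polyhedral body
with legs attached at different points, and a spider with legs of different
lengths.

The legs of a spider robot are interchangeable, so one may plan a path for the
body first and assign the feet afterwards. In the other two models, the exact
place where a foot was put down determines what the robot can do later. When
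the foothold regions are polygons, there is a continuum of such choices and no
obvious bound on the number of steps. Practical planners avoid this difficulty
by using a finite set of contacts \cite{Bretl,HL} or by bounding the number of
steps \cite{DT,NAS}.

This paper determines when an exact planner exists. Our first result
(Theorem~\ref{th:undecidable}) is that there is none for polygonal bodies: the
problem is undecidable for a fixed robot with six identical legs. The robot
stores two real numbers in the positions of its feet, and the terrain forces it
to run a counter machine on them.

That construction uses legs stretched to their full length. Our second result
(Theorem~\ref{th:critical}) shows that this cannot be avoided. If the legs must
remain strictly shorter than their maximal lengths, the problem can be solved in
polynomial time for all rigid bodies and all leg lengths, which includes both
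models proposed in \cite{BDL}. Thus the infimum of the leg lengths that allow a
given walk can be computed in polynomial time, while it is undecidable whether
this infimum is attained. The algorithm comes from a general statement
(Theorem~\ref{th:contact}) that applies also to articulated robots.

The closest earlier results concern manipulation planning. Dacre-Wright, Laumond
and Alami \cite{DLA} proved decidability for one movable object. They used a
\emph{reduction property}, by which a motion with sliding contacts is replaced
by finitely many motions with fixed contacts. Vendittelli, Laumond and Mishra
\cite{VLM} treated several objects, by considering separately each set of
objects that is kept fixed, and proposed their method for legged locomotion as
well. Deshpande, Kaelbling and Lozano-P\'erez \cite{DKL} and Vega-Brown and Roy
\cite{VR} obtained decision procedures for task and motion planning. These works
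rely on local controllability or accessibility conditions, in the spirit of
\cite{GB}. For a walking robot, however, it may be impossible to displace a foot
by any small motion and possible to do so after a long excursion. We prove a
reduction property that takes all such excursions into account. On the negative
side, planning is undecidable when arbitrary semi-algebraic actions are allowed
\cite{VR}, and mechanisms with frictional linkages can simulate Turing machines
\cite{RS}. There the computation is built into the actions or the mechanism.
Our robot is a single rigid body, subject only to six distance constraints and
one convex hull constraint.

Section~\ref{sec:notations} defines the model and states the known results that
we use. Section~\ref{sec:translations} turns a counter machine into a system of
translations of the plane, and Section~\ref{sec:undecidable} realizes this system
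by a walking robot. Section~\ref{sec:algorithm} gives the algorithm. It can be
read independently of Sections~\ref{sec:translations} and~\ref{sec:undecidable}.

\section{Notations and previous results}
\label{sec:notations}

A \emph{rigid robot} is a body in $\R^2$ or $\R^3$ that carries a center of mass
$G$ and $k$ \emph{hips} $h_1,\dots,h_k$, not necessarily distinct. Leg $i$ is
attached at $h_i$ and its length may vary in $[0,R_i]$. As in \cite{BDL}, legs
have no mass and do not obstruct each other. A \emph{placement} is a position of
the body, obtained by translation and rotation. We use the same letter for a
point of the body and for its current position. Let $\cS$ be the union of the
foothold regions.

\begin{definition}
A \emph{state} consists of a placement, a set $I$ of \emph{grounded} legs, and a
foothold $f_i\in\cS$ for each $i\in I$, such that
\[
\|f_i-h_i\|\le R_i\ \ (i\in I)\qquad\text{and}\qquad G\in\CH(f_i:\ i\in I).
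\]
These are the \emph{accessibility} and \emph{stability} constraints. In $\R^3$,
stability refers to the vertical projections of the points. A \emph{move} is a
continuous path of states along which only the placement changes. A \emph{step}
passes from a state to another by putting down or lifting one foot. A
\emph{motion} is a finite sequence of moves and steps. It is \emph{strict} if
all the accessibility inequalities are strict throughout.
\end{definition}

Motions can be reversed. The \emph{motion planning problem} asks whether two
given states are joined by a motion. We write $x(P)$ and $y(P)$ for the
coordinates of a point $P$ of the plane. In Sections~\ref{sec:translations}
and~\ref{sec:undecidable} everything takes place in the plane, and the words
``vertical'', ``low'' and ``high'' refer to the $y$-axis.

Semi-algebraic sets are given by quantifier-free formulas whose polynomials have
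rational coefficients and are written in dense form. Running times refer to the
bit size of the input. We use the following two theorems.

\begin{theorem}[Minsky \cite{Minsky}]\label{th:minsky}
There is a deterministic machine with two counters, whose instructions increment
a counter or test it for zero and decrement it if it is nonzero, such that it is
undecidable whether the machine halts from given values of the counters.
\end{theorem}

\begin{theorem}[Collins \cite{Collins}; see \cite{BPR}]\label{th:collins}
When the number of variables is fixed, one can eliminate the quantifiers of a
first-order formula over the reals in polynomial time. One can also compute in
polynomial time a cylindrical decomposition adapted to a given family of
semi-algebraic sets, together with a formula for each cell.
\end{theorem}

Semi-algebraic sets are locally path-connected, and two points of a connected
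semi-algebraic set are joined by a semi-algebraic path in it \cite{BPR}. We need
the following standard consequence of Theorem~\ref{th:collins} (compare
\cite{SS}).

\begin{lemma}\label{lem:fibers}
Let $n$ be fixed, let $Z\subset\R^n$ be semi-algebraic, and let $p$ be a
projection onto some of the coordinates. The set of pairs of points of $Z$ that
lie in the same connected component of a fiber $Z\cap p^{-1}(f)$ is
semi-algebraic and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Compute a cylindrical decomposition adapted to $Z$, with the coordinates of $p$
first. The nonempty fibers $C_f$ of each cell $C$ are connected. For any two cells
$C,C'\subset Z$, compute by quantifier elimination the set of those $f$ for which
$C_f$ meets the closure of $C'_f$. Then decompose the space of the parameters $f$
according to all these sets. Over each cell of this second decomposition, the
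adjacency graph of the sets $C_f$ is constant, and its components give the
components of the fiber.
\end{proof}

\section{From counter machines to translations}
\label{sec:translations}

A \emph{translation system} is a list of pairs $(D_j,\tau_j)$, $0\le j\le m$. Here
$D_j=D_{j,1}\times D_{j,2}$ is a product of two compact intervals, possibly
reduced to points, and $\tau_j=(\tau_{j,1},\tau_{j,2})$ is a vector. A \emph{jump}
goes from a point $z\in D_j$ to $z+\tau_j$, or backward. Two points are
\emph{equivalent} if they are joined by a sequence of jumps.

The simulation of machines by piecewise affine maps of the plane is classical
(see \cite{Moore,AMPS}), and the next proposition uses only known ideas. We prove
it because we need a version in which all maps are translations and may be
applied in both directions.

\begin{proposition}\label{prop:translations}
There exist an undecidable set $\cU$ of positive integers, rectangles
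$D_0,\dots,D_m$ with integer vertices, vectors $\tau_j^1,\tau_j^2,\tau_j^3\in\Z^2$
and a point $z^*\in\Z^2$ with the following properties. Let $N\ge1$ be an integer,
let $\alpha\in(0,1/6]$ be irrational and let $\beta\in(0,1/N]$. Put
\[
\tau_j=\tau_j^1+\alpha\,\tau_j^2+\beta\,\tau_j^3,\qquad z^0=(0,-N\beta).
\]
\begin{enumerate}
\item[(i)] We have $\tau_0=0$, and $D_0$ contains $z^0$, $z^*$ and all the sets
$D_j$ and $D_j+\tau_j$.
\item[(ii)] The points $z^0$ and $z^*$ are equivalent if and only if $N\in\cU$.
\end{enumerate}
\end{proposition}

\begin{proof}
We encode the machine of Theorem~\ref{th:minsky} in three stages. We call its
control states \emph{labels}. We may assume that it starts at label $q_0$ and
empties its counters before it halts at label $q_h$.

\smallskip\noindent\textbf{One integer.}
Store the counters $c,c'$ as $2^c3^{c'}$. With $p\in\{2,3\}$, an increment becomes
the rule $(q,i)\to(q',pi)$. A test becomes the rules $(q,pi)\to(q',i)$ and
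$(q,pi+b)\to(q'',pi+b)$ for $0<b<p$. Add a final label $q_f$ and the rule
$(q_h,i+1)\to(q_f,i)$. Every rule has the form
\begin{equation}\label{eq:rule}
(q,\,ai+b)\to(q',\,a'i+b')\qquad(i\in\Z),
\end{equation}
with $1\le a,a'\le3$ and $0\le b,b'\le2$. The set $\cU$ of those $N\ge 1$ for which
the rules lead from $(q_0,N)$ to $(q_f,0)$ is undecidable. Each pair has at most
one successor, and $(q_f,0)$ has none. Hence a pair leads to $(q_f,0)$ if and only
if its successor does, and $\cU$ is unchanged if the rules may also be applied
backward.

\smallskip\noindent\textbf{Two integers.}
We pass to triples $(q,s,t)$ with $s,t\in\Z$. For each rule \eqref{eq:rule},
introduce two new labels $\bar q,\bar q'$ and five instructions:
\[
\begin{array}{lll}
q\to\bar q & \text{if } t=0, & \text{adding } (-b,0)\text{ to }(s,t);\\
\bar q\to\bar q & & \text{adding } (-a,1);\\
\bar q\to\bar q' & \text{if } s=0, & \text{adding } (0,0);\\
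\bar q'\to\bar q' & & \text{adding } (a',-1);\\
\bar q'\to q' & \text{if } t=0, & \text{adding } (b',0).
\end{array}
\]
Map $(q,s,0)$ to the pair $(q,s)$ when $q$ is an old label, $(\bar q,s,t)$ to
$(q,s+at+b)$, and $(\bar q',s,t)$ to $(q',s+a't+b')$. The third instruction applies
rule \eqref{eq:rule} to this pair, and the others leave it unchanged. Conversely,
the rule is carried out by running each of the two loops $i$ times. Therefore the
instructions lead from $(q_0,N,0)$ to $(q_f,0,0)$ if $N\in\cU$. If $N\notin\cU$,
they do not, even when they may be applied backward.

\smallskip\noindent\textbf{Two real numbers.}
Number all the labels from $1$ on, and give label $q$ the box $(5q,0)+[-2,2]^2$. A
point $(5q+\xi,\zeta)$ of this box \emph{represents} $(q,s,t)$ if
$\xi\equiv s\alpha$ and $\zeta\equiv t\alpha$ modulo $1$. For each label $q$, take
the rectangle $(5q,0)+[-1,1]^2$ with each of the four vectors $(\pm1,0)$ and
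$(0,\pm1)$. For each instruction $q\to q'$ adding $(a,b)$, take the same rectangle
with the vector $(5q'-5q+a\alpha,\,b\alpha)$. If the instruction tests $s$ or $t$,
replace the corresponding factor $[-1,1]$ by $\{0\}$.

The box $[-2,2]^2$ serves to load the input. A point $(\xi,-i\beta)$ in it, with
$i\in\Z$ and $\xi\equiv s\alpha$, represents $(q_0,s+i,0)$. Take the rectangle
$[-1,1]^2$ with each of the vectors $(\pm1,0)$ and $(\alpha,\beta)$, and the
rectangle $[-1,1]\times\{0\}$ with the vector $(5q_0,0)$. Finally, let
$z^*=(5q_f,0)$, let $\tau_0=0$ and let $D_0$ contain all the boxes. Then (i) holds.

Since $\alpha$ is irrational, a point represents at most one triple. A jump,
forward or backward, either preserves this triple or applies an instruction to it
in the same direction. As $z^0$ represents $(q_0,N,0)$ and $z^*$ represents
$(q_f,0,0)$, their equivalence implies $N\in\cU$. Conversely, let $N\in\cU$. From
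$z^0$, jump $N$ times by $(\alpha,\beta)$, enter the box of $q_0$, and follow the
instructions. Since $3\alpha\le1/2$, we can use the unit jumps after each of these
operations to bring $\xi$ back into $[-1/2,1/2]$, and $\zeta$ as well once the input
is loaded. A coordinate that represents $0$ is then equal to $0$. So all tests are
passed, and we arrive at $z^*$.
\end{proof}

\section{Undecidability for a six-legged robot}
\label{sec:undecidable}

\subsection{Overview}

The legs of our robot form three pairs, and stability will amount to having a
grounded foot in each pair. Each of the pairs $1$ and $2$ has a low hip and a high
hip, at a large distance $\ell$ from one another. The robot advances like a pair of
compasses, pivoting alternately about its low hips and its high hips. The
corresponding feet stand on small polygons placed at the nodes of a graph. This
graph consists of two hubs joined by $m+1$ tracks, one for each pair
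$(D_j,\tau_j)$. The abscissa of the grounded foot of pair $r$ within its polygon
stores the coordinate $z_r$ of a point $z$.

The third pair, the \emph{tail}, walks on a large plate with small holes. The holes
are placed so that the two feet of pair $r$ can be grounded together only when
three legs are vertical and fully stretched. The number $z_r$ is then copied
exactly from one foot to the other. Walking along track $j$ requires $z\in D_j$ and
adds $\tau_j$ to $z$.

Throughout this section, $\eps=10^{-16}$. Let $\kappa\ge 1$ be an integer that bounds
the absolute values of the coordinates of all the vectors $\tau_j^i$ of
Proposition~\ref{prop:translations}, and let $\nu=6\kappa$. We write
$e(\theta)=(\sin\theta,\cos\theta)$ and call $\theta$ \emph{Pythagorean} if
$e(\theta)$ is rational. Such angles are dense.

\subsection{Construction of the tracks}

Fix a Pythagorean angle $\omega\in(0,\eps/\nu)$ and let
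$d=e(\omega)-e(-\omega)=(2\sin\omega,0)$. The \emph{hubs} are $O=(0,0)$ and
$O'=\nu d$. Given an angle $\theta_j\in(0,\eps)$, \emph{track} $j$ is the polygonal
path from $O$ to $O'$ whose successive edge vectors are
\begin{equation}\label{eq:track}
e(\theta_j),\quad
\underbrace{-e(-\omega),\ e(\omega),\ \dots,\ -e(-\omega),\ e(\omega)}_{\nu\text{ double edges}},
\quad -e(\theta_j).
\end{equation}
Its nodes are alternately \emph{low}, within $4\eps$ of $(0,0)$, and \emph{high},
within $4\eps$ of $(0,1)$. The hubs are low. The first high node, $e(\theta_j)$, is
the \emph{gate} of the track. An edge is always written $uv$ with $u$ low and $v$
high.

\begin{lemma}\label{lem:tracks}
There exist Pythagorean angles $\theta_0,\dots,\theta_m\in(0,\eps)$ and a rational
number $\mu\in[10^4,2\cdot10^4]$ such that:
\begin{enumerate}
\item[(i)] the tracks have no common node other than the hubs;
\item[(ii)] two nodes are at distance $1$ only if they form an edge;
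\item[(iii)] the points $u-\mu(v-u)$, for all edges $uv$, are distinct from each
other and from $(0,-\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The high nodes of track $j$ are $e(\theta_j)+id$ for $0\le i\le\nu$. Its low nodes
other than the hubs are $e(\theta_j)-e(-\omega)+id$ for $0\le i<\nu$. We take the
$\theta_j$ distinct from each other and from $\omega$. Comparing ordinates gives (i).

For (ii), consider the difference between a high node and a low node. If both are
inner nodes of one track, it is $e(-\omega)+id$ for an integer $i$. This has norm $1$
only for $i=0,1$, in which case the nodes form an edge. For any other two nodes that
do not form an edge, the difference is
\[
e(\theta_j)+id\quad(i\ne0)\qquad\text{or}\qquad
e(\theta_j)-e(\theta_{j'})+e(-\omega)+id\quad(j\ne j').
\]
Choose the angles one at a time. As a function of the angle $\theta$ chosen last, each
of these vectors has the form $\pm e(\theta)+w$ with $w\neq0$ (in the second case
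$y(w)\ne0$). It has norm $1$ for at most two values of $\theta$, which we avoid.

For (iii), regard $(0,-\mu)$ as the point associated with $u=O$ and $v=(0,1)$, which is
not an edge. Two distinct pairs $(u,v)$ give the same point for at most one value
of $\mu$.
\end{proof}

\subsection{Construction of the robot}

Let $\ell$ be a large integer. The finitely many estimates below that require $\ell$
to be large depend only on the tracks and on $\mu$. In particular, $\ell$ does not
depend on $N$. Put
\[
M=\mu\ell,\qquad M_1=M,\qquad M_2=M+10,\qquad
\gamma_1=0,\qquad \gamma_2=2\arctan(15/M).
\]
The angle $\gamma_2$ is Pythagorean, and $M\gamma_2\to30$ as $\ell\to\infty$.

All six legs have maximal length $1$. The two tail legs are attached at a point $T$.
A placement is given by the position of $T$ and an angle $\theta$. The low and high
hips of pair $r\in\{1,2\}$ are then
\[
L_r=T+M_r\,e(\theta+\gamma_r),\qquad H_r=T+(M_r+\ell)\,e(\theta+\gamma_r).
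\]
The body is the triangle $TH_1H_2$, and $G$ is the centroid of $TL_1L_2$. When
$\theta=0$ and $\ell\to\infty$, the vectors $L_2-L_1$ and $H_2-H_1$ tend to $(30,10)$
and $(30+30/\mu,10)$. Hence they have length less than $32$, and
\begin{equation}\label{eq:offset}
L_2-L_1\ \text{ and }\ H_2-H_1\ \text{ are within $0.01$ of $(30,10)$ whenever }
|\theta|\le2\eps .
\end{equation}

\begin{lemma}\label{lem:stability}
Assume that the accessibility constraints hold. The stability constraint holds if and
only if each of the three pairs has a grounded foot.
\end{lemma}

\begin{proof}
The altitudes of the triangle $TL_1L_2$ exceed $27$, so $G$ is at distance more than
$9$ from the line supporting any of its sides. If some pair has no grounded foot, one
of these lines weakly separates $G$ from all the other hips. The feet are within $1$
of their hips, so their convex hull misses $G$. If each pair has a grounded foot, the
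convex hull of the corresponding hips contains $TL_1L_2$, because $L_r$ lies on the
segment $TH_r$. The convex hull of the feet then contains the disk of radius $8$
centered at $G$.
\end{proof}

\subsection{Construction of the foothold regions}

Let $N\ge1$ be given. We choose three angles $\omega_1,\omega_2,\omega_3$ in
$(\omega,\eps)$ and put
\[
g_i=2\ell(\sin\omega_i-\sin\omega).
\]
The angles $\omega_1$ and $\omega_3$ are Pythagorean, whereas $\omega_2$ has a rational
cosine and an irrational sine. Angles of this last kind are dense: for $a$ odd and
$n\ge1$, the number $4^n-a^2$ is $3$ modulo $4$, so the cosine $a/2^n$ will do. We take
$\omega_1$ very close to $\omega$, as specified below. Then we take $\omega_2$ and
$\omega_3$ such that $g_2\le g_1/6$ and $g_3\le g_1/N$.

Apply Proposition~\ref{prop:translations} with $\alpha=g_2/g_1$ and $\beta=g_3/g_1$, and
scale the whole translation system by $g_1$, keeping the same names. Now $D_j$, $z^0$ and
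$z^*$ are rational, and $\tau_j=g_1\tau_j^1+g_2\tau_j^2+g_3\tau_j^3$.

\paragraph{Perturbed tracks.}
Let $o_1=(0,0)$ and $o_2=(30,11)$. For $r=1,2$ we make a perturbed copy of track $j$. For
each $i=1,2,3$, replace $\omega$ by $\omega_i$ in exactly $\kappa+\tau^i_{j,r}$ of the
double edges of \eqref{eq:track}. This uses at most $6\kappa=\nu$ double edges in all.
Then scale the path by $\ell$ and let it start at $o_r$. Let $P^r_j(v)$ be the resulting
position of node $v$. Since each double edge has a horizontal sum,
\begin{equation}\label{eq:end}
P^r_j(O)=o_r,\qquad P^r_j(O')=o_r+\ell O'+(C+\tau_{j,r},\,0),
\end{equation}
where $C=\kappa(g_1+g_2+g_3)$. For an edge $uv$ of track $j$ we have
$P^r_j(v)-P^r_j(u)=\ell\,e(\phi)$, where $\phi=\phi^r_{uv}$ is one of $\theta_j$,
$\pm\omega$, $\pm\omega_i$. Thus $|\phi|<\eps$ and, as $\ell$ is large,
$\ell\,|\sin\phi|>1$. If $L_r$ and $H_r$ are placed at $P^r_j(u)$ and $P^r_j(v)$, then $T$
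is at
\[
t^r_{uv}=P^r_j(u)-M_r\,e(\phi^r_{uv}).
\]
All the cosines involved are rational, so the points $P^r_j(v)$ and $t^r_{uv}$ have
rational ordinates. Without the perturbation they would be the rational points
\[
o_r+\ell v\qquad\text{and}\qquad \bar t^{\,r}_{uv}=o_r+\ell u-M_r(v-u).
\]
We take $\omega_1$ so close to $\omega$ that each point is within $\eps/10$ of its
unperturbed position and that $D_0\subset[-\eps/10,\eps/10]^2$. The gates are not
perturbed.

\paragraph{The pads.}
Each node $v$ has a \emph{pad} for each $r\in\{1,2\}$. Let $x_0=x(o_r+\ell v)$ and
$y_0=y(P^r_j(v))$. By \eqref{eq:end}, $y_0$ does not depend on $j$ when $v$ is a hub. The
$r$-pad of $v$ is the rectangle
\[
\begin{array}{ll}
[x_0-\eps/2,\ x_0+\eps/2]\times[y_0-1-\eps/4,\ y_0-1] & \text{if $v$ is low},\\[2pt]
{}[x_0-\eps/2,\ x_0+\eps/2]\times[y_0+1,\ y_0+1+\eps/4] & \text{if $v$ is high}.
\end{array}
\]
Its \emph{active side} is the top side in the first case and the bottom side in the
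second. If $v$ is the gate of track $j$, we shrink the active side to
$(x_0+D_{j,r})\times\{y_0+1\}$, so that the pad becomes a trapezoid or a triangle. In all
cases the pad lies within $\eps$ of $P^r_j(v)-(0,1)$ if $v$ is low, and within $\eps$ of
$P^r_j(v)+(0,1)$ if $v$ is high.

\paragraph{The plate.}
For each edge $uv$ and each $r$, let $x_0=x(\bar t^{\,r}_{uv})$ and $y_0=y(t^r_{uv})$.
Define a \emph{hole} and its \emph{blind spot} as the open rectangles
\[
(x_0-1.1,\ x_0+1.1)\times(y_0-1.1,\ y_0+1)
\quad\text{and}\quad
(x_0-0.1,\ x_0+0.1)\times(y_0-0.1,\ y_0).
\]
The \emph{plate} is the square $[-\ell,\ell]\times[-M-\ell,-M+\ell]$ minus all the holes.
For one edge, $t^2_{uv}-t^1_{uv}$ is within $0.01$ of $(30,1)$. By
Lemma~\ref{lem:tracks}(iii), the holes of distinct edges are at distance $\Omega(\ell)$
from each other and from $(0,-M)$. So the holes are at distance more than $20$ from each
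other. They lie within $\ell/2$ of the center of the square. A point of the square is at
distance more than $1$ from the plate if it lies in a blind spot, and at distance less
than $1$ if it lies outside the closures of the blind spots.

The foothold regions are the pads and the plate. They are pairwise disjoint polygonal
regions with nonempty interiors and rational vertices. Their number of edges does not
depend on $N$.

\paragraph{The initial and final states.}
For $z\in D_0$, let $\sigma(z)$ be the following state. The placement is
$T=(0,-M-1/2)$, $\theta=0$. One tail foot is at $T$, and the low foot of pair $r$ is at
$o_r+(z_r,-1)$ for $r=1,2$. The other feet are lifted. By \eqref{eq:offset}, the two low
legs have length at most $0.52$. We ask for a motion from $\sigma(z^0)$ to $\sigma(z^*)$.

\subsection{Properties of the motions}

Call a state \emph{regular} if its grounded tail feet are on the plate, and each grounded
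low (resp.\ high) foot of pair $r$ is on the $r$-pad of a low (resp.\ high) node. The
\emph{location} of a regular state is the set of nodes whose pads it uses.

\begin{lemma}\label{lem:regular}
The location of a regular state is a node or an edge. Every motion that starts at a regular
state consists of regular states.
\end{lemma}

\begin{proof}
The pads of a node $v$ are within $40$ of $\ell v$. Since $\ell$ is large, two points of
pads at distance at most $40$ belong to the same node. By Lemma~\ref{lem:tracks}(ii), two
points of pads whose distance is within $40$ of $\ell$ belong to the ends of an edge. This
proves the first claim.

For the second, suppose that a foot is put down. By Lemma~\ref{lem:stability}, the other
foot of its pair is grounded. The pads are at distance more than $M-2\ell$ from the plate,
so a new tail foot lands on the plate. A new foot of pair $r$ lands at a distance between
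$\ell-2$ and $\ell+2$ from its partner. It therefore lands on a pad of an adjacent node,
which is high if the partner is low, and conversely. Let $uv$ be this edge. Up to an error
of $3\eps$, a vector from the $1$-pad of $u$ to the $2$-pad of $v$ is
$\ell(v-u)+(30,13)$, and a vector from the $2$-pad of $u$ to the $1$-pad of $v$ is
$\ell(v-u)-(30,9)$. The unit vector $v-u$ is within $\eps$ of $(0,1)$, so these vectors
have lengths within $1$ of $\ell+13$ and $\ell-9$. Hence the new foot is on an $r$-pad.
\end{proof}

The next lemma is the reason for the holes.

\begin{lemma}\label{lem:exchange}
Consider a regular state in which both feet of pair $r$ are grounded, at the ends of an edge
$uv$ of track $j$. Then these feet are on the active sides of their pads, at
\[
P^r_j(u)+(\xi,-1)\qquad\text{and}\qquad P^r_j(v)+(\xi,1),
\]
for one and the same number $\xi$.
\end{lemma}

\begin{proof}
Write $A=P^r_j(u)$, $B=P^r_j(v)$, $t=t^r_{uv}$, $\phi=\phi^r_{uv}$ and $e=e(\phi)$. Let
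$L_r=A+a$ and $H_r=B+b$. We first show that $T$ is close to $t$. The two feet are within
$2\eps$ of $A-e$ and $B+e$, so $\|a+e\|\le1+2\eps$ and $\|b-e\|\le1+2\eps$. Squaring and
adding gives
\[
\|a\|^2+\|b\|^2+2\,(a-b)\cdot e\le9\eps .
\]
Moreover $(a-b)\cdot e=\ell-(H_r-L_r)\cdot e\ge0$. Thus $\|a\|,\|b\|\le3\sqrt\eps$. We have
\begin{equation}\label{eq:lever}
(M_r+\ell)\,L_r=M_r\,H_r+\ell\,T
\qquad\text{and}\qquad
(M_r+\ell)\,A=M_r\,B+\ell\,t ,
\end{equation}
and therefore $\|T-t\|\le3\sqrt\eps\,(1+2M_r/\ell)<0.01$.

Some tail foot is on the plate, so $T$ is not in the blind spot below $t$. It follows that
$y(T)\ge y(t)$. The two pads lie in the half-planes $y\le y(A)-1$ and $y\ge y(B)+1$, so
$y(L_r)\le y(A)$ and $y(H_r)\ge y(B)$. By \eqref{eq:lever}, all three inequalities are
equalities. The feet are thus at $L_r-(0,1)$ and $H_r+(0,1)$, on the active sides.

The vector $H_r-L_r$ has length $\ell$ and ordinate $\ell\cos\phi$, so it equals
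$\ell e(\phi)$ or $\ell e(-\phi)$. It is within $6\sqrt\eps$ of the first of these, and
$\ell\,|\sin\phi|>1$. Hence $H_r-L_r=B-A$, that is, $a=b=(\xi,0)$.
\end{proof}

Consider a regular state whose location lies on track $j$. Its \emph{reading} on this track
is the point $z$ defined by
\[
z_r=x(f)-x(P^r_j(v)),
\]
where $f$ is a grounded foot of pair $r$ and $v$ is the node that carries it. By
Lemma~\ref{lem:exchange}, the choice of $f$ does not matter. So the reading is unchanged by
moves and steps, as long as the location remains on track $j$. The \emph{value} of a state
is $z$ if its location is the node $O$, and $z+\tau_j$ if its location is the node $O'$. By
\eqref{eq:end}, the value does not depend on $j$.

\begin{proposition}\label{prop:sound}
If there is a motion from $\sigma(z^0)$ to $\sigma(z^*)$, then $z^0$ and $z^*$ are equivalent.
\end{proposition}

\begin{proof}
All states of the motion are regular. A step either preserves the location or changes it
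between a node and an incident edge. Hence, from the time it leaves a hub until it is next
located at a hub, the robot remains on one track $j$ and has a constant reading $z$. If it
returns to the same hub, the value is unchanged. Otherwise, each of the pairs $1$ and $2$
crosses the edge between $O$ and the gate. By Lemma~\ref{lem:exchange}, it has a foot on the
active side of the gate's pad when it does so. Thus $z\in D_j$, and the values $z$ at $O$ and
$z+\tau_j$ at $O'$ differ by a jump.
\end{proof}

\subsection{Construction of the motions}

We now prove the converse. By Lemma~\ref{lem:stability}, we only have to keep one foot of each
pair grounded and to check accessibility. The tail can follow any path of $T$ that stays at
distance less than $1$ from the plate. Indeed, by compactness, such a path splits into finitely
many arcs, each within reach of a single foothold, and the two tail legs take these footholds
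in turn.

Surround each blind spot by the closed disk of radius $0.15$ with the same center. Call a regular
state \emph{slack} if $|\theta|\le2\eps$, the point $T$ is outside these disks, and each of the
pairs $1$ and $2$ has exactly one grounded leg, of length at most $0.6$. The states $\sigma(z)$
are slack.

\begin{lemma}\label{lem:slack}
Two slack states that have the same grounded feet in pairs $1$ and $2$, on the same footholds,
are joined by a motion.
\end{lemma}

\begin{proof}
Interpolate linearly the angle $\theta$ and the position of the hip of the grounded leg of pair
$1$. The vector from this hip to that of the grounded leg of pair $2$ describes a circular arc.
The angle of this arc is at most $4\eps$ and its chord has length at most $2.4$, so the vector
stays within $0.01$ of its linear interpolation. By convexity, both legs keep length at most
$0.61$. The point $T$ stays within $\ell/2$ of $(0,-M)$.

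The path of $T$ is analytic, so it passes through the disks finitely many times. During each
passage, translate the body continuously so that $T$ follows an arc of the boundary of the disk
instead. These translations have length at most $0.3$. Both legs remain shorter than $1$, and $T$
now stays at distance less than $1$ from the plate.
\end{proof}

\begin{proposition}\label{prop:complete}
If $z^0$ and $z^*$ are equivalent, then there is a motion from $\sigma(z^0)$ to $\sigma(z^*)$.
\end{proposition}

\begin{proof}
Let $z\in D_j$ and let $uv$ be an edge of track $j$. For $r=1,2$, the points
\[
a_r=P^r_j(u)+(z_r,-1)\qquad\text{and}\qquad b_r=P^r_j(v)+(z_r,1)
\]
lie on the active sides of their pads. We show that the robot can pass from a slack state on
$(a_1,a_2)$ to a slack state on $(b_1,b_2)$.

Let $\sigma_r$ be the state with $L_r=a_r+(0,1)$ and $H_r=b_r-(0,1)$, so that
$T=t^r_{uv}+(z_r,0)$, and with the following grounded feet. Pair $r$ stands on $a_r$ and $b_r$.
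One tail foot stands at $T+(0,1)$, on the top side of the hole. The remaining pair stands on $a_2$
if $r=1$, and on $b_1$ if $r=2$. Since $o_2-o_1=(30,11)$, this last leg has length at most $0.02$ by
\eqref{eq:offset}. The robot can leave $\sigma_r$ in two ways.

\smallskip\noindent\textbf{Keeping $b_r$.}
Lift the foot at $a_r$ and translate the body by $(0,1/2)$. The high leg of pair $r$ and the tail
leg shorten to $1/2$, and we reach a slack state.

\smallskip\noindent\textbf{Keeping $a_r$.}
Lift the foot at $b_r$. Rotate the body by a very small angle about the midpoint of $TL_r$, in the
sense that takes this segment farther from the vertical. Since $\phi^r_{uv}\ne0$, the initial
velocity of $L_r$ has a negative ordinate and that of $T$ has a positive ordinate. Both stretched
legs therefore shorten. Next, rotate in the same sense about $L_r$ by the angle $1/M_r$. The point
$T$ keeps rising, so it stays strictly above the blind spot, and it moves horizontally by more than
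$0.9$. The hips of pairs $1$ and $2$ move by less than $0.01$ in all. Finally, translate the body by
$(0,-1/2)$. The point $T$ passes beside the blind spot, and we reach a slack state. Note that
$|\theta|\le\eps+\gamma_2+2/M\le2\eps$ throughout.

\smallskip
Thus $\sigma_1$ links slack states on $(a_1,a_2)$ and $(b_1,a_2)$, and $\sigma_2$ links slack states on
$(b_1,a_2)$ and $(b_1,b_2)$. By Lemma~\ref{lem:slack}, these motions can be concatenated, and so can
those of consecutive edges. The robot can therefore walk along track $j$ from $\sigma(z)$ to a slack
state at $O'$ of value $z+\tau_j$. Since $z+\tau_j\in D_0$ and $\tau_0=0$, it can return along track $0$
to $\sigma(z+\tau_j)$. So every jump is realized by a motion.
\end{proof}

The foothold regions and the two states can be computed from $N$, and the robot does not depend on $N$.
Propositions~\ref{prop:translations}, \ref{prop:sound} and~\ref{prop:complete} now give our first main
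result.

\begin{theorem}\label{th:undecidable}
There exist an integer $n_0$ and a planar rigid robot, with a triangular body, rational hips and center
of mass, and six legs of maximal length $1$, for which the following problem is undecidable. Given
pairwise disjoint polygonal foothold regions with rational vertices and $n_0$ edges in total, and two
states with rational coordinates, decide whether these states are joined by a motion.
\end{theorem}

\begin{remark}
Whether there is a motion with at most a given number of steps can be decided by Lemma~\ref{lem:fibers}
and quantifier elimination. Hence no computable function of the input size bounds the number of steps
that this robot needs. By the proof of Lemma~\ref{lem:stability}, the theorem also holds if $G$ is
required to stay at distance at least $8$ from the boundary of the convex hull of the feet.
\end{remark}

\section{Computation of the reachability relation}
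\label{sec:algorithm}

\subsection{Contact systems}

We describe the algorithm in a setting that covers both rigid and articulated robots. In this section,
$x$ and $y$ denote points of a space $\R^n$. Some disjoint blocks of coordinates $p_1(x),\dots,p_k(x)$
are the positions of $k$ feet. For $I\subset\{1,\dots,k\}$ we write $p_I=(p_i)_{i\in I}$.

\begin{definition}
A \emph{contact system} consists of a semi-algebraic set $\cS_i$ of footholds for each foot $i$, and a
semi-algebraic set $X_I\subset\R^n$ for each set $I$ of feet, such that
$p_I(X_I)\subset\prod_{i\in I}\cS_i$. A \emph{state} is a pair $(I,x)$ with $x\in X_I$. A \emph{move} is
a continuous path in some $X_I$ along which $p_I$ is constant. A \emph{step} joins two states $(I,x)$ and
$(I\cup\{i\},x)$, in either direction. A \emph{motion} is a finite sequence of moves and steps.
\end{definition}

We make two hypotheses.
\begin{description}
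\item[H1] If $J=I$ or $J=I\cup\{i\}$, then the map $p_J:X_I\cap X_J\to\prod_{j\in J}\cS_j$ is open.
\item[H2] Every point of $X_I$ has an open neighborhood $U$ such that any two points of $U\cap X_I$ with
the same image under $p_I$ are joined by a move in $X_I$.
\end{description}
Hypothesis H1 says that a state or a step survives a small displacement of its footholds. It fails for the
steps of Lemma~\ref{lem:exchange}. Neither hypothesis says that any foot can be lifted.

\subsection{Loose states}

Let $K$ be a set of feet. A \emph{$K$-motion} is a motion in which all states $(I,x)$ satisfy
$K\subset I$. The feet of $K$ thus keep their positions. We write $\sigma\sim_K\sigma'$ if a $K$-motion
joins $\sigma$ to $\sigma'$. Our goal is to compute the \emph{reachability relation} $\sim_\emptyset$.

A state $\sigma=(I,x)$ with $K\subset I$ is \emph{$K$-loose} if, for each foot $i\notin K$, some
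$K$-motion leads from $\sigma$ to a state in which $i$ is lifted. These motions may be arbitrarily long.
The following reduction property shows that a loose state behaves as if its feet outside $K$ could slide.

\begin{proposition}\label{prop:slide}
Assume H1 and H2, and let $(I,x)$ be $K$-loose. Then $(I,x)\sim_K(I,y)$ for every $y\in X_I$ that is close
enough to $x$ and satisfies $p_K(y)=p_K(x)$.
\end{proposition}

\begin{proof}
For each $i\notin K$, go to a state in which $i$ is lifted, and come back. This gives a $K$-motion from
$(I,x)$ to itself during which every foot outside $K$ is lifted at some time. We perturb this motion so
that each foot, the last time it is put down, lands where $y$ requires.

Cut the moves into finitely many pieces, each contained in a neighborhood given by H2, and insert constant
moves where needed. We obtain points $x_0,\dots,x_m$ with $x_0=x_m=x$, sets $I_1,\dots,I_m$ with
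$I_1=I_m=I$, and open sets $U_1,\dots,U_m$, with the following properties. The set $U_t$ satisfies the
conclusion of H2 for $I_t$. The points $x_{t-1}$ and $x_t$ belong to $U_t\cap X_{I_t}$ and have the same
image under $p_{I_t}$. Consecutive sets $I_t$ are equal or differ by one foot. Let
$F_t=I_t\cap\dots\cap I_m$. Then $F_1=K$, and $p_i(x_t)=p_i(x)$ for $i\in F_{t+1}$.

For $0<t<m$, we look for a point $y_t\in U_t\cap U_{t+1}\cap X_{I_t}\cap X_{I_{t+1}}$ such that, for all
$i\in I_t\cup I_{t+1}$,
\[
p_i(y_t)=\begin{cases}p_i(y)&\text{if } i\in F_{t+1},\\ p_i(x_t)&\text{otherwise.}\end{cases}
\]
The prescribed positions are footholds, and they tend to those of $x_t$ as $y\to x$. By H1, all the points
$y_t$ exist once $y$ is close enough to $x$. We may also assume that $y\in U_m$. Put $y_0=x$ and $y_m=y$.

Let $1\le t\le m$ and $i\in I_t$. If $i\in F_t$, then $p_i(y_{t-1})=p_i(y)=p_i(y_t)$; for $t=1$ this uses
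$p_K(x)=p_K(y)$. If $i\notin F_t$, then $t<m$ and $i\notin F_{t+1}$, so
$p_i(y_{t-1})=p_i(x_{t-1})=p_i(x_t)=p_i(y_t)$. By H2, a move in $X_{I_t}$ joins $y_{t-1}$ to $y_t$. These
moves, with the steps at the points $y_t$, form a $K$-motion from $(I,x)$ to $(I,y)$.
\end{proof}

We gather the $K$-loose states into one set $Z_K\subset[0,1]^k\times\R^n$. Let $\chi_I$ be the vertex of the
cube that is the indicator vector of $I$. For each $K$-loose state $(I,x)$, the set $Z_K$ contains the point
$(\chi_I,x)$, which we identify with that state. For each step between two $K$-loose states, it contains the
segment joining them.

\begin{lemma}\label{lem:recursion}
Assume H1 and H2, and let $\sigma=(I,x)$ be a state with $K\subset I$.
\begin{enumerate}
\item[(i)] The state $\sigma$ is $K$-loose if and only if, for each $i\in I\setminus K$, there is a state
$(J,y)\sim_{K\cup\{i\}}\sigma$ with $y\in X_{J\setminus\{i\}}$.
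\item[(ii)] If $\sigma$ is not $K$-loose, then $\sigma\sim_K\sigma'$ if and only if
$\sigma\sim_{K\cup\{i\}}\sigma'$ for some $i\notin K$.
\item[(iii)] If $\sigma$ is $K$-loose, then $\sigma\sim_K\sigma'$ if and only if $\sigma'$ lies in the connected
component of $\sigma$ in the fiber $Z_K\cap\{p_K=p_K(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Until it lifts foot $i$ for the first time, a $K$-motion is a $(K\cup\{i\})$-motion. This gives (i). If $\sigma$
is not $K$-loose, some foot $i\notin K$ remains grounded in all the $K$-motions from $\sigma$. This gives (ii).

For (iii), note that a $K$-motion from a $K$-loose state visits only $K$-loose states. It therefore traces a path
in the fiber. Conversely, assign to each point of the fiber a class of $\sim_K$: its own class if the point is a
state, and the common class of the two endpoints if it lies inside a segment. Let $(\lambda,y)$ be a point of the
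fiber, and let $\chi_J$ be a vertex of the smallest face of the cube that contains $\lambda$. Any point
$(\lambda',y')$ of the fiber close to $(\lambda,y)$ is assigned the class of the state $(J,y')$. By
Proposition~\ref{prop:slide}, this is the class of $(J,y)$. The assignment is thus locally constant, hence constant
on each connected component.
\end{proof}

\begin{theorem}\label{th:contact}
The reachability relation of a contact system that satisfies H1 and H2 is semi-algebraic. For fixed $k$ and $n$, a
quantifier-free formula for it can be computed in polynomial time.
\end{theorem}

\begin{proof}
We compute the relations $\sim_K$ in order of decreasing $|K|$. Assume that the relations $\sim_{K\cup\{i\}}$,
$i\notin K$, are known. (There are none when $K$ contains all the feet.) Lemma~\ref{lem:recursion}(i) and quantifier
elimination give the $K$-loose states, and hence $Z_K$. Lemma~\ref{lem:fibers} gives the components of the fibers of
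$Z_K$. Parts (ii) and (iii) of Lemma~\ref{lem:recursion} then give $\sim_K$. In all, we apply
Theorem~\ref{th:collins} and Lemma~\ref{lem:fibers} a bounded number of times, each time in a bounded number of
variables.
\end{proof}

\subsection{Computation of the critical leg length}

We return to rigid robots. Their hips, center of mass and leg lengths are rational and are part of the input, as is the
number of legs. The robot \emph{at scale} $\rho>0$ has the same body, and legs of maximal lengths $\rho R_i$.

\begin{theorem}\label{th:critical}
Given a rigid robot in $\R^2$ or $\R^3$, a semi-algebraic set $\cS$ of footholds, and two states with rational
coordinates, we can compute in polynomial time a number $\rho^*$, real algebraic or $+\infty$, with the following
properties. The two states are joined by a strict motion at scale $\rho$ if and only if $\rho>\rho^*$. They are joined
by no motion at scale $\rho$ if $\rho<\rho^*$.
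\end{theorem}

\begin{proof}
We first show that six grounded feet at a time are enough. By Carath\'eodory's theorem, every state contains a
\emph{support} of at most three feet that ensures stability by itself. Any strict move can be replaced by a
semi-algebraic one with the same ends. Such a move splits into finitely many closed arcs, along each of which one
support is valid. Keep only that support on the ground. Between two arcs, or at a step, the old and the new supports
belong to a common state. We can therefore put down the new feet before lifting the old ones. In the same way, we may
replace the two given states by supports chosen in them.

We define a contact system with seven feet, numbered $0$ to $6$, which we call \emph{slots} to distinguish them from the
feet of the robot. A point $x$ consists of a placement, a scale $p_0=\rho$, and six pairs $p_s=(f_s,i_s)$ formed by a
point and a real number. We take $\cS_0=(0,\infty)$, and for $s\ge1$ we let $\cS_s$ be the product of $\cS$ with the finite
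set of leg numbers. Let $X_I=\emptyset$ if $0\notin I$, so that the scale never changes. If $0\in I$, the set $X_I$ is
defined by $\rho>0$ and the following conditions on the slots $s\in I\setminus\{0\}$. The $i_s$ are distinct leg numbers,
the $f_s$ belong to $\cS$ and ensure stability, and
\[
\|f_s-h_{i_s}\|<\rho R_{i_s}.
\]
The other slots are unconstrained. These formulas have polynomial size and a bounded number of variables. The motions of
this system describe exactly the strict motions of the robot that have at most six grounded feet.

Let us check H1 at a point $x\in X_I\cap X_J$. Write $G=\sum\lambda_sf_s$ as a convex combination over
$s\in I\setminus\{0\}$ (after projection, in $\R^3$). A small change of $p_J$ within $\prod_{s\in J}\cS_s$ preserves the
leg numbers. If it takes $f_s$ to $f'_s$, translate the body by $\sum\lambda_s(f'_s-f_s)$. This small translation preserves
stability and the strict inequalities, so H1 holds. For H2, take two points of $X_I$ close to $x$ that have the same image
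under $p_I$. Move $G$ and the unconstrained slots along line segments, while turning the body about $G$ by the small
rotation required. Stability is preserved by convexity. The strict inequalities are preserved because the path stays
close to $x$.

Let $E$ be the set of scales at which the two given states satisfy the strict inequalities and are joined by a strict
motion. Theorem~\ref{th:contact} and one more quantifier elimination yield $E$, and hence $\rho^*=\inf E$, in polynomial
time. Any motion at scale $\rho$ is a strict motion at every larger scale. So $E$ contains all $\rho>\rho^*$, and there is
no motion at any scale $\rho<\rho^*$. By compactness, a strict motion remains strict at a slightly smaller scale. So
$\rho^*\notin E$.
\end{proof}

The algorithm thus solves the motion planning problem of Section~\ref{sec:notations} whenever $\rho^*\ne1$. By
Theorem~\ref{th:undecidable}, no algorithm can solve all the instances with $\rho^*=1$.

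\subsection{Generalization to articulated robots}

An \emph{articulated robot} with $k$ point feet is described by a semi-algebraic $C^1$ manifold $Q\subset\R^n$ of
configurations, whose coordinates include the positions $p_i\in\R^3$ of the feet. We assume that singular configurations
have been removed from $Q$, that is, $(p_1,\dots,p_k):Q\to\R^{3k}$ is a submersion. The feet must remain in a
semi-algebraic set $W$, which contains the semi-algebraic set $\cS$ of footholds. For each set $I$ of grounded feet, the
other constraints define a semi-algebraic set $V_I$, which we assume to be open in $Q$. They may include collision
avoidance for the links, strict joint limits, and any equilibrium condition that persists under small perturbations. The
motions of the robot are those of the contact system
\[
X_I=\{x\in V_I:\ p_i(x)\in\cS\text{ for }i\in I,\ \ p_i(x)\in W\text{ for }i\notin I\}.
\]

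\begin{theorem}\label{th:articulated}
For fixed $k$ and $n$, the reachability relation of such a robot is semi-algebraic and can be computed in polynomial time.
\end{theorem}

\begin{proof}
By the submersion theorem, each point of $Q$ has arbitrarily small neighborhoods with coordinates in a product of open balls
$B_0\times B_1\times\dots\times B_k$, where the coordinate in $B_i$ is $p_i$ for $i\ge1$. For H1, take such a neighborhood
inside $V_I\cap V_J$, and change the coordinates $p_j$, $j\in J$, while keeping the others fixed. For H2, take one inside
$V_I$. A nonempty fiber of $p_I$ in $X_I$, restricted to this neighborhood, is the product of $B_0$ and the sets
$W\cap B_i$, $i\notin I$. Since $W$ is locally path-connected, any two points of this fiber that are close enough to the
given point are joined by a path in the fiber. Theorem~\ref{th:contact} now applies.
\end{proof}

\section{Conclusion}

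With the closed accessibility constraint of \cite{BDL}, motion planning for a legged robot with a polygonal body is
undecidable, even for one robot with six identical legs (Theorem~\ref{th:undecidable}). With the strict constraint, it can
be solved in polynomial time for polygonal and polyhedral bodies and for legs of arbitrary lengths
(Theorem~\ref{th:critical}). For a given terrain and two given states, the two versions can differ at only one scale of the
legs, and that scale can be computed in polynomial time.

Our algorithm decides whether a motion exists without listing its steps, whose number need not be polynomial. The degree of
its running time is large, and we have not tried to reduce it. It would be useful to know how close one can come, for strict
motions, to the nearly quadratic bound known for the spider robot. We also do not know whether the problem at the critical
scale is decidable for robots with four or five legs, or for a spider whose legs have different lengths.

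\end{document}
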